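\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sp}{\mathbf{S}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sch}{\mathbb{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Tensor products for transformation semigroups]
{Kronecker coefficients and tensor products for\\ (partial) transformation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk and Srivastava decomposed the tensor product of two simple modules over
the symmetric inverse semigroup. The larger semigroup $PT_n$ of partial
transformations acts on the same space, in general not semi-simply. We find the
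decomposition of this $PT_n$-module into indecomposable summands, for every $n$
and every pair of simple modules. For the full transformation semigroup, we give
subtraction-free formulae for all Kronecker coefficients and find the
indecomposable summands in a stable range. We also prove that no formula of the
Mazorchuk--Srivastava kind exists for dual symmetric inverse semigroups.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

In characteristic zero, the symmetric inverse semigroup $IS_n$ has one simple
module $\N^\lambda$ for each partition $\lambda$ of size at most $n$. Let
$\lambda\vdash k$, $\mu\vdash l$ and $\nu\vdash m$, and put
\begin{equation}\label{abc}
a=m-l,\qquad b=k+l-m,\qquad c=m-k.
\end{equation}
By the main theorem of Mazorchuk and Srivastava, \cite[Theorem~1]{MS}, the
multiplicity of $\N^\nu$ in $\N^\lambda\otimes\N^\mu$ is
\begin{equation}\label{MS}
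\mathbf{k}_{\lambda,\mu}^\nu=
\sum_{\alpha\vdash a}\ \sum_{\beta,\delta,\epsilon\vdash b}\ \sum_{\gamma\vdash c}\
\sum_{\kappa\vdash a+b}
\mathbf{c}_{\alpha,\beta}^\lambda\mathbf{c}_{\gamma,\delta}^\mu
\mathbf{g}_{\beta,\delta}^\epsilon
\mathbf{c}_{\alpha,\epsilon}^\kappa\mathbf{c}_{\kappa,\gamma}^\nu,
\end{equation}
where $\mathbf{g}$ and $\mathbf{c}$ are the classical Kronecker and
Littlewood--Richardson coefficients. Orellana, Wilson and Zabrocki \cite{OWZ}
recognized \eqref{MS} as Ying's formula \cite{Yi} for the Heisenberg product of
\cite{AFM}. Pelletier \cite{Pe} had interpreted the same numbers as branching
multiplicities for general linear groups.

These results concern semi-simple algebras. The full transformation semigroup
$T_n$ is set aside in \cite{MS} because its algebra is not semi-simple, and the
same obstacle is present for the semigroup $PT_n$ of partial transformations. The
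simple modules of both are known, see \cite{Pu,Ste,St}, and \cite{WG,Po} for a
functorial treatment. Growth of tensor powers for such monoids is studied in
\cite{HT}. We have found no earlier decomposition of the tensor product of two
arbitrary simple modules for either of them.

The action of $IS_n$ on $\N^\lambda$ extends to $PT_n$, and \eqref{MS} then records
only the composition factors of $\N^\lambda\otimes\N^\mu$. Our main result,
Theorem~\ref{thmPT} in Section~\ref{s3}, gives the decomposition of this module
into indecomposable summands for all $n$, $\lambda$ and $\mu$. An explicit
semi-simple module splits off. Assume that $\lambda$ and $\mu$ are non-empty and not
both columns. Then, as soon as $n\geq\max\{k,l\}+2$, \emph{the remaining module is
indecomposable if $\lambda\neq\mu$ and has exactly two summands if $\lambda=\mu$.}
This bound on $n$ is sharp. At $n=\max\{k,l\}+1$ there are two exceptional
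families, in which the multiplicities of the summands are Kronecker and
Littlewood--Richardson coefficients, respectively. The main ingredient of the proof
is Proposition~\ref{propV}, which decomposes Specht modules viewed as certain
systems of subspaces.

In Section~\ref{s4} we turn to $T_n$. Theorem~\ref{thmT1} gives subtraction-free
formulae for all its Kronecker coefficients, for every $n$. We deduce them from
\eqref{MS} and Putcha's description of the simple modules. Theorem~\ref{thmT2}
gives the indecomposable summands in a range which includes all $n\geq k+l+2$. We
do not determine the indecomposable summands for $T_n$ below that range.

For the other two semigroups considered in \cite{MS}, namely $I_n^*$ and $PI_n^*$,
the answer obtained there is less explicit than \eqref{MS}. In Section~\ref{s5} we
prove that no formula of the shape \eqref{MS} exists for them, even if signs are
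allowed, see Theorem~\ref{thmD}.

\section{Preliminaries}\label{s2}

\subsection{Notation}

We work with finite dimensional modules over an algebraically closed field $\Bbbk$
of characteristic zero, and write $\underline{n}=\{1,\dots,n\}$. For a finite set
$X$, let $S_X$ be its symmetric group and let
$e_X=\frac{1}{|X|!}\sum_{g\in S_X}\sgn(g)g$. A vector fixed by $e_X$ is called
\emph{$X$-alternating}. For $\lambda\vdash k=|X|$, we transport the Specht module
$\Sp^\lambda$ to $X$ by setting
\[
\Sp^\lambda(X)=\Bbbk[\mathrm{Bij}(\underline{k},X)]\otimes_{\Bbbk[S_k]}\Sp^\lambda.
\]
We write $\Sch_\lambda$ for the Schur functor and $\lambda'$ for the conjugate
partition. A \emph{column} is a partition $(1^k)$ with $k\geq0$. A \emph{hook} is a
partition $(k-r,1^r)$ with $0\leq r<k$.

\subsection{Alternating vectors}

\begin{lemma}\label{lemalt}
Let $S_Y$ act on $\bigoplus_\omega M_\omega$, permuting the summands transitively.
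Assume that a connected graph on $Y$ is assigned to each $\omega$, equivariantly.
If $y=\sum y_\omega$ satisfies $y_{(ij)\omega}=-(ij)y_\omega$ for every $\omega$ and
every edge $ij$ of its graph, then $y$ is $Y$-alternating.
\end{lemma}

\begin{proof}
Fix $\omega$. The transpositions $t$ given by the edges of its graph generate
$S_Y$. For each such $t$ and each $g\in S_Y$, we have
$y_{gt\omega}=-(gtg^{-1})y_{g\omega}$. By induction on the length of $g$, this gives
$y_{g\omega}=\sgn(g)gy_\omega$, and the claim follows.
\end{proof}

\section{Partial transformation semigroups}\label{s3}

\subsection{The semigroup $PT_n$ and its simple modules}

The semigroup $PT_n$ consists of all partially defined maps from $\underline{n}$ to
itself. Stein \cite{Ste} proved that $\Bbbk[PT_n]$ is isomorphic to the algebra of
the category of subsets of $\underline{n}$ and surjections between them.
Explicitly, let $\varepsilon_Y$ be the identity map on $Y$. A module $M$ is the
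direct sum of the spaces $M(X)$, for $X\subset\underline{n}$, on which
$\varepsilon_Y$ acts as $1$ if $Y\supset X$ and as $0$ otherwise. A surjection
$X\to Y$, viewed as a partial map, sends $M(X)$ to $M(Y)$. We therefore treat
modules as functors on all sets with at most $n$ elements and surjections. We call
$|X|$ the \emph{rank}.

The non-bijective surjections span a nilpotent ideal with semi-simple quotient, so
they span the radical. Hence the simple modules are
\[
\N^\lambda=\bigoplus_{X\subset\underline{n},\ |X|=k}\Sp^\lambda(X),
\qquad\lambda\vdash k,\quad 0\leq k\leq n.
\]
A partial map acts on $\Sp^\lambda(X)$ by transport if it is defined and injective
on $X$, and as zero otherwise. The restrictions to $IS_n$ are the simple modules of
\cite{MS}. If $P=\Bbbk^n$ is the natural module, then $\N^{(1^k)}=\bigwedge^kP$.

\subsection{Tensor product of simple modules}

Fix $\lambda\vdash k$ and $\mu\vdash l$ with $n\geq k\geq l$. For the rest of this
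section, put
\[
M=\N^\lambda\otimes\N^\mu,\qquad m=\min\{n,k+l\},
\]
and define $a\geq c$ and $b$ by \eqref{abc}. The space $M(X)$ is the direct sum of
the \emph{pieces}
\[
[A,B,C]=\Sp^\lambda(A\cup B)\otimes\Sp^\mu(B\cup C),
\]
where $X=A\sqcup B\sqcup C$, $|A\cup B|=k$ and $|B\cup C|=l$. We call $B$ the
\emph{middle} of the piece. The group $S_X$ permutes the pieces transitively.

For distinct $i,j\in X$, let $\partial_{ij}$ be the action of the surjection which
merges $i$ and $j$ into a new point $*$. Then $\partial_{ij}\circ(ij)=\partial_{ij}$,
and the definitions give the following rule.
\begin{itemize}
\item[$(\dagger)$] The map $\partial_{ij}$ kills $[A,B,C]$ unless one of $i,j$ lies
in $A$ and the other in $C$. If $i\in A$ and $j\in C$, it maps this piece
isomorphically onto $[A\setminus i,B\cup *,C\setminus j]$. The only other piece with
this image is $(ij)[A,B,C]$.
\end{itemize}

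\begin{proposition}\label{proprad}
For all $i\geq 0$, we have
$\rad^iM/\rad^{i+1}M\cong
\bigoplus_{\nu\vdash m-i}(\N^\nu)^{\oplus\mathbf{k}^\nu_{\lambda,\mu}}$.
\end{proposition}

\begin{proof}
A piece of rank less than $m$ has a non-empty middle, so it is the image of a piece
of the next rank. Thus $\rad^iM$ is the part of $M$ of rank at most $m-i$. The
multiplicities are obtained by restriction to $IS_n$.
\end{proof}

If $n=k$ or $l=0$, there is only one layer and $M$ is semi-simple. The following
theorem covers all other cases.

\begin{theorem}\label{thmPT}
Let $n>k\geq l\geq1$. Then
\begin{equation}\label{eqz}
M\cong M'\oplus\bigoplus_{\nu\vdash m}(\N^\nu)^{\oplus\mathbf{z}^\nu},\qquad
\mathbf{z}^\nu=\sum_{\beta,\delta,\epsilon\vdash b}
\mathbf{c}^\lambda_{(1^a),\beta}\,\mathbf{c}^\mu_{(1^c),\delta}\,
\mathbf{g}^\epsilon_{\beta,\delta}\,\mathbf{c}^\nu_{(1^{a+c}),\epsilon},
\end{equation}
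where $M'$ decomposes as follows.
\begin{enumerate}[$($a$)$]
\item\label{Pa} If $\lambda$ and $\mu$ are columns, then
$M'\cong\bigoplus_{i=b+1}^{l}\Sch_{(2^i,1^{k+l-2i})}P$.
\item\label{Pb} If $a=c=1$, then
$M'\cong\bigoplus_{\nu\vdash k}M_\nu^{\oplus\mathbf{g}^\nu_{\lambda,\mu}}$, for some
modules $M_\nu$.
\item\label{Pc} If $a=2$, $c=1$ and $\lambda=(k-r,1^r)$, then
$M'\cong\bigoplus_{\alpha\vdash r,\,\beta\vdash l-r}
M_{\alpha,\beta}^{\oplus\mathbf{c}^\mu_{\alpha,\beta}}$, for some modules
$M_{\alpha,\beta}$.
\item\label{Pd} In all other cases, $M'$ is indecomposable if $\lambda\neq\mu$. If
$\lambda=\mu$, it is the direct sum of the images of the symmetric and the exterior
squares of $\N^\lambda$.
\end{enumerate}
In each case, the listed summands are indecomposable and pairwise non-isomorphic.
\end{theorem}

For $n\geq k+2$, we can have $c=1$ only if $l=1$. Then \eqref{Pb} is contained in
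\eqref{Pa}, and \eqref{Pc} gives a single summand. This yields the statement in the
introduction. Taking $b=0$, we also obtain:

\begin{corollary}
Let $n\geq k+l$, and let $\lambda$ and $\mu$ be non-empty and not both columns. If
$\lambda\neq\mu$, then the $PT_n$-module $\N^\lambda\otimes\N^\mu$ is indecomposable.
If $\lambda=\mu$, then the symmetric and the exterior squares of $\N^\lambda$ are
indecomposable.
\end{corollary}

From now on we assume $n>k\geq l\geq1$, so that $a\geq c\geq1$.

\subsection{The semi-simple summand}\label{sZ}

\begin{lemma}\label{lemker}
Let $Y\subset X$, and let $y\in M(X)$ be killed by all $\partial_{ij}$ with
$i,j\in Y$. If $Y\subset A\cup C$ meets both $A$ and $C$, then the part of $y$ in the
$S_Y$-orbit of $[A,B,C]$ is $Y$-alternating.
\end{lemma}

\begin{proof}
By $(\dagger)$, Lemma~\ref{lemalt} applies to the complete bipartite graph with
parts $Y\cap A$ and $Y\cap C$.
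\end{proof}

For $|X|=m$, let $Z(X)\subset M(X)$ be the common kernel of all $\partial_{ij}$. This
defines a semi-simple submodule $Z$ concentrated in rank $m$. An $S_m$-complement
to $Z(\underline{m})$ in $M(\underline{m})$, together with all lower ranks, defines a
submodule $M'$ such that $M=M'\oplus Z$.

By Lemma~\ref{lemker} and $(\dagger)$, a vector lies in $Z(X)$ if and only if, for
each $B$, its part with middle $B$ is $(X\setminus B)$-alternating. Frobenius
reciprocity now gives
\[
Z(X)\cong\mathrm{Ind}_{S_{A\cup C}\times S_B}^{S_X}
\big(\sgn\otimes\,e_Ae_C[A,B,C]\big),
\]
which proves \eqref{eqz}.

Fix a set $X'$ with $m-1$ elements, and let $\mathcal{E}$ be the algebra of
operators on $M(X')$ induced by endomorphisms of $M$. Then
\begin{equation}\label{eqE}
\End(M')\cong\mathcal{E}.
\end{equation}
Indeed, the restriction map is onto because $Z(X')=0$. An element of its kernel
vanishes in all ranks below $m$, by the proof of Proposition~\ref{proprad}. Its
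image therefore lies in $Z\cap M'=0$.

\subsection{Specht modules as systems of subspaces}

Let $A'$ and $B'$ be disjoint sets with $|A'|=a-1\geq0$ and $|B'|=t\geq1$. A
\emph{system} over $(A',B')$ is an $S_{A'}$-module $V$ with subspaces $V_\beta$, for
$\beta\in B'$, each of which carries an action of $S_{A'\cup\beta}$. A morphism is an
$S_{A'}$-homomorphism which restricts to an $S_{A'\cup\beta}$-homomorphism between
the subspaces with index $\beta$, for each $\beta$. Idempotents split, so the
Krull--Schmidt theorem holds for systems.

For any $\lambda\vdash k=a-1+t$, we define a system by
\[
V^\lambda=\Sp^\lambda(A'\cup B'),\qquad V^\lambda_\beta=\ker e_{A'\cup\beta}.
\]
For these objects, $\End$ and $\Hom$ refer to morphisms of systems. The group
$S_{B'}$ acts on $\End(V^\lambda)$ by conjugation. If $a=1$, all $V^\lambda_\beta$ are
zero and every linear operator is an endomorphism. If $a\geq2$, the groups
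$S_{A'\cup\beta}$ generate $S_{A'\cup B'}$, so a linear form which vanishes on all
$V_\beta^\lambda$ is alternating. Therefore
\begin{equation}\label{span}
\sum_{\beta\in B'} V^\lambda_\beta=V^\lambda
\quad\text{if $a\geq2$ and $\lambda$ is not a column.}
\end{equation}

The trace argument in the next proof is the standard one for orthoscalar systems of
subspaces, cf. \cite{KR}.

\begin{lemma}\label{lemscalar}
Every $F\in\End(V^\lambda)$ which commutes with $S_{B'}$ is a scalar.
\end{lemma}

\begin{proof}
For $a=1$, this is Schur's lemma. Let $a\geq2$. The conditions on $F$ are linear
equations over $\mathbb{Q}$. We may thus work over $\mathbb{R}$, with an invariant
inner product. The operators
\[
p_\beta:=e_{A'\cup\beta}=\frac1a\Big(1-\sum_{i\in A'}(i\beta)\Big)e_{A'}
\]
are orthogonal projections. The element $\sum_{i,\beta}(i\beta)$ is the sum of all
transpositions, which acts as a scalar, minus those in $S_{A'}$ and in $S_{B'}$.
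Hence $F$ commutes with $p=\sum_\beta p_\beta$. Since $F$ preserves $\ker p_\beta$, we
have $p_\beta F=p_\beta Fp_\beta$. In the Hilbert--Schmidt norm, we get
\[
0=\mathrm{tr}\big(F^*(Fp-pF)\big)
=\sum_\beta\big(\|Fp_\beta\|^2-\|p_\beta F\|^2\big)
=\sum_\beta\|(1-p_\beta)Fp_\beta\|^2.
\]
So $F$ also preserves the image of $p_\beta$, on which $S_{A'\cup\beta}$ acts by the
sign. Thus $F$ commutes with all $S_{A'\cup\beta}$. It is a scalar, since Specht
modules are absolutely simple.
\end{proof}

\begin{proposition}\label{propV}
Let $a\geq2$.
\begin{enumerate}[$($a$)$]
\item\label{Va} If $a=2$ and $\lambda=(k-r,1^r)$, then $V^\lambda$ is a direct sum of
one-dimensional systems $\Bbbk v_I$, indexed by the $r$-element subsets
$I\subset B'$. Here $v_I\in V^\lambda_\beta$ if and only if $\beta\notin I$.
\item\label{Vb} In all other cases, $V^\lambda$ is indecomposable.
\item\label{Vc} The indecomposable summands of $\bigoplus_{\lambda\vdash k}V^\lambda$
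are pairwise non-isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
For \eqref{Va}, write $A'=\{0\}$. The space $V^\lambda$ is the $r$-th exterior power
of the space spanned by $v_0$ and the $v_\beta$, subject to
$v_0+\sum_\beta v_\beta=0$. It has the basis $v_I=\bigwedge_{\beta\in I}v_\beta$. The
transposition $(0\beta)$ is a reflection which fixes all $v_{\beta'}$ with
$\beta'\in B'\setminus\beta$. Its fixed space in $V^\lambda$, which is
$V_\beta^\lambda$, is therefore spanned by the $v_I$ with $\beta\notin I$.

We prove \eqref{Vb} and \eqref{Vc} by induction on $t$. For $t=1$,
Claim~\eqref{Vb} follows from Lemma~\ref{lemscalar}. Claim~\eqref{Vc} holds because
$V^\lambda_\beta$ is zero for the column and is the whole Specht module otherwise.

Let $t\geq2$. We check two cases of \eqref{Vb} directly. If $a=2$ and
$\lambda=(2,2)$, the system consists of three distinct lines in a plane, so its
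endomorphisms are scalars. Next, let $a\geq3$ and $t=2$. If $\lambda$ is neither
$(1^k)$ nor $(2,1^{k-2})$, then $V_\beta^\lambda=V^\lambda$ and Schur's lemma applies.
The system $V^{(1^k)}$ is one-dimensional. For $(2,1^{k-2})$, the two subspaces are
simple modules of dimension $a-1$. They span the $a$-dimensional space $V^\lambda$
and have non-zero intersection, so again all endomorphisms are scalars.

Now fix $\beta\in B'$. Forgetting the subspace with index $\beta$ turns $V^\lambda$
into the system $\bigoplus_\kappa V^\kappa$ over $(A',B'\setminus\beta)$, where
$\kappa$ runs over the partitions obtained from $\lambda$ by removing a node. By
induction, this sum has no repeated indecomposable summand. Hence
$V^\lambda=Y_1\oplus\dots\oplus Y_s$ with pairwise non-isomorphic indecomposable
$Y_i$, and $\End(V^\lambda)/\rad\cong\Bbbk^s$.

For $g\in S_{B'}$, the $gY_i$ form another such decomposition, so
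$gY_i\cong Y_{g(i)}$. This action on the indices is the one induced by conjugation
on $\Bbbk^s$. Taking $S_{B'}$-invariants is exact, so Lemma~\ref{lemscalar} shows that
the action is transitive. In particular, all $Y_i$ have the same dimension.

Suppose that $V^\kappa$ is indecomposable. After forgetting, it is a summand of
exactly one $Y_i$. This index $i$ is fixed by $S_{B'\setminus\beta}$, because that
group preserves $V^\kappa$. As $S_{t-1}$ is maximal in $S_t$, we get $s=1$ or $s=t$.
If $s=t\geq3$, only one index is fixed by $S_{B'\setminus\beta}$. Consequently,
\begin{equation}\label{ineq}
\sum_{\kappa:\ V^\kappa\text{ indecomposable}}\dim V^\kappa\leq\frac1t\dim V^\lambda.
\end{equation}
If $a\geq3$ and $t\geq3$, all $V^\kappa$ are indecomposable. So \eqref{ineq} fails
and $s=1$.

It remains to consider $a=2$ and a non-hook $\lambda$ with $k=t+1\geq5$. A hook
$\kappa$ can only arise by removing the node $(2,2)$. In that case, the hook length
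formula gives
\[
\frac{\dim V^\kappa}{\dim V^\lambda}
=\frac1k\cdot\frac{\lambda_1}{\lambda_1-1}\cdot\frac{\lambda'_1}{\lambda'_1-1}
\leq\frac3k\leq\frac35 .
\]
So the indecomposable $V^\kappa$ account for at least $2/5>1/t$ of the dimension.
Again \eqref{ineq} fails and $s=1$. This proves \eqref{Vb}.

By induction, the isomorphism class of $V^\lambda$ determines the set of all
$\kappa$. This set determines $\lambda$, since $k\geq3$. For $a=2$, the lines
$\Bbbk v_I$ are pairwise non-isomorphic, while non-hooks have dimension at least
two. This proves \eqref{Vc}.
\end{proof}

\subsection{Endomorphisms of the tensor product}

Fix a piece $\Omega=[A,B,C]$ of rank $m$ and points $i\in A$, $j\in C$. Put
$A'=A\setminus i$, $B'=B\cup*$, $C'=C\setminus j$ and $X'=A'\sqcup B'\sqcup C'$. We
write $V^\rho$ for the systems over $(A',B')$ and $W^\rho$ for those over $(C',B')$.
The map $\partial=\partial_{ij}$ identifies $\Omega$ with
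\[
\Omega'=[A',B',C']=V^\lambda\otimes W^\mu.
\]

Let $\psi\in\mathcal{E}$. For $\beta\in X'$, the sum of the pieces whose middle
contains $\beta$ is the image of a merging map, so it is $\psi$-stable. Intersecting
over $\beta\in B'$, we see that $\psi(\Omega')$ lies in the sum of the pieces
$[\tilde A,B',\tilde C]$. We say that such a piece has \emph{type}
$|A'\cap\tilde C|$, and we split
\[
\psi|_{\Omega'}=\psi_0+\dots+\psi_{c-1}
\]
according to the type of the target. The maps $\psi_d$ are
$S_{A'}\times S_{B'}\times S_{C'}$-equivariant, and they determine $\psi$. If $a=c$,
we identify the target $[C',B',A']$ of $\psi_{a-1}$ with $V^\mu\otimes W^\lambda$ by
swapping the tensor factors.

\begin{lemma}\label{lemend}
Let $\psi\in\mathcal{E}$.
\begin{enumerate}[$($a$)$]
\item\label{Ea} We have $\psi_0\in\End(V^\lambda)\otimes\End(W^\mu)$.
\item\label{Eb} If $c\geq2$, then, on $V^\lambda\otimes W^\mu_\beta$, the map $\psi_0$
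commutes with the action of $S_{A'\cup\beta}$ on the first factor.
\item\label{Ec} If $a=c\geq2$, then
$\psi_{a-1}\in\Hom(V^\lambda,V^\mu)\otimes\Hom(W^\mu,W^\lambda)$.
\item\label{Ed} Unless both $\lambda$ and $\mu$ are columns, all $\psi_d$ other than
those in \eqref{Ea} and \eqref{Ec} are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ come from $\phi\in\End(M)$. For $x\in\Omega$ and $0\leq d\leq c$, let
$\phi_d(x)$ be the part of $\phi(x)$ in the pieces $[\tilde A,B,\tilde C]$ with
$|A\cap\tilde C|=|C\cap\tilde A|=d$. Each $\phi_d$ is $S_A\times S_C$-equivariant.
Merging two points of $A$, or two points of $C$, kills $x$ and hence $\phi(x)$. By
Lemma~\ref{lemker},
\begin{equation}\label{van}
\phi_d=\phi_de_A\ \text{ for }0<d<a,\qquad \phi_d=\phi_de_C\ \text{ for }0<d<c.
\end{equation}
From $\psi\partial=\partial\phi$ and $(\dagger)$, we get
\begin{equation}\label{desc}
\psi_d(\partial x)=\text{the part of type $d$ of }\,
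\partial\big(\phi_d(x)+\phi_{d+1}(x)\big).
\end{equation}
Under $\partial$, the kernels of $e_A$ and $e_C$ become $V^\lambda_*\otimes W^\mu$ and
$V^\lambda\otimes W^\mu_*$. The groups $S_A$ and $S_C$ become $S_{A'\cup*}$ and
$S_{C'\cup*}$, acting on the first and on the second factor. By
$S_{B'}$-equivariance, whatever we prove for $*$ holds for every $\beta\in B'$.

If $a\geq2$, then \eqref{van} and \eqref{desc} show that
$\psi_0\partial=\partial\phi_0$ on $\ker e_A$. As $\phi_0$ is $S_A$-equivariant, we
obtain $\psi_0\in\End(V^\lambda)\otimes\End_\Bbbk(W^\mu)$. For $a=1$, this inclusion
is automatic. Combining it with the symmetric inclusion gives \eqref{Ea}. If
$c\geq2$, then $\psi_0\partial=\partial\phi_0$ on the $S_A$-stable space $\ker e_C$,
which gives \eqref{Eb}. If $a=c\geq2$, then $\psi_{a-1}\partial=\partial\phi_a$ on
both $\ker e_A$ and $\ker e_C$, and \eqref{Ec} follows in the same way as \eqref{Ea}.

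For $0<d<a-1$, the map $\psi_d$ vanishes on all $V^\lambda_\beta\otimes W^\mu$. If
$\lambda$ is not a column, then $\psi_d=0$ by \eqref{span}. This proves \eqref{Ed} in
that case, since $d\leq c-1\leq a-1$. Now let $\lambda$ be a column and $\mu$ not.
Then $S_C$ acts by the sign on the target of $\phi_c$, so $\phi_c=\phi_ce_C$ as well.
For $0<d\leq c-1$, the map $\psi_d$ thus vanishes on all
$V^\lambda\otimes W^\mu_\beta$. It is zero by \eqref{span} for $W^\mu$.
\end{proof}

\begin{lemma}\label{lemc1}
If $c=1$, then $\psi\mapsto\psi_0$ is an isomorphism
\[
\mathcal{E}\cong\big(\End(V^\lambda)\otimes\End_\Bbbk(\Sp^\mu(B'))\big)^{S_{B'}}.
\]
\end{lemma}

\begin{proof}
Here $\psi|_{\Omega'}=\psi_0$, so the map is an injective homomorphism. An element of
the right hand side commutes with the stabilizer of $\Omega'$. It thus extends to an
operator $\psi$ in rank $m-1$ which preserves all pieces and commutes with
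bijections. As $M$ lives in ranks $m$ and $m-1$, it suffices to find, for each
$x\in\Omega$, a vector $y$ with $\partial_{pq}y=\psi\partial_{pq}x$ for all $p\neq q$.
Such a $y$ is unique modulo $Z$, and so $\psi$ extends to an endomorphism of
$M/Z\cong M'$.

We have $C=\{j\}$. For each $p\in A$, define an operator $\psi^{(p)}$ on $\Omega$ by
$\partial_{pj}\psi^{(p)}=\psi\partial_{pj}$. Then $g\psi^{(p)}=\psi^{(g(p))}g$ for
$g\in S_A$. Since $\psi^{(i)}$ commutes with $S_A$ on $\ker e_A$, all $\psi^{(p)}$
agree on $\ker e_A$. Put
\[
y=\psi^{(i)}(1-e_A)x+\sum_{p\in A}(pj)\,\psi^{(p)}e_Ax .
\]
For $p\in A$, the rule $(\dagger)$ gives
$\partial_{pj}y=\partial_{pj}\psi^{(p)}x=\psi\partial_{pj}x$. The first term of $y$
lies in $\Omega$ and the sum is $A$-alternating. So merging two points of $A$ kills
both $x$ and $y$. The same holds for any merging which involves a point of $B$.
\end{proof}

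\subsection{Proof of Theorem~\ref{thmPT}}

Formula~\eqref{eqz} was proved in Subsection~\ref{sZ}. By \eqref{eqE}, it remains to
study $\mathcal{E}$.

\emph{Claim~\eqref{Pa}.} Pieri's rule gives
$M=\bigoplus_{i=b}^l\Sch_{(2^i,1^{k+l-2i})}P$. For $i=b$, the partition has $m$ rows.
This summand is therefore concentrated in rank $m$, and its value on $\underline{m}$
has dimension $\binom mb=\dim Z(\underline{m})$. So it equals $Z$, and $M'$ is
isomorphic to the sum of the other $c$ summands, which are non-zero. All pieces are
one-dimensional, and $S_{A'}\times S_{C'}$ is transitive on the pieces of each type.
Hence $\dim\mathcal{E}\leq c$, and the $c$ projections span $\End(M')$.

\emph{Claims~\eqref{Pb} and \eqref{Pc}.} We apply Lemma~\ref{lemc1}. If $a=1$, it gives
$\mathcal{E}\cong\End_{S_k}(\Sp^\lambda\otimes\Sp^\mu)$. In Case~\eqref{Pc}, the line
$\Bbbk v_I$ is the intersection of the $V^\lambda_\beta$ with $\beta\notin I$. So
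$\End(V^\lambda)$ is the algebra of functions on $r$-element subsets of $B'$, and
$\mathcal{E}\cong\End_{S_r\times S_{l-r}}(\Sp^\mu)$. In both cases, $\mathcal{E}$ is a
product of matrix algebras of the stated sizes.

\emph{Claim~\eqref{Pd}.} Now $a\geq2$. Call an element of a tensor product of two
$\Hom$-spaces of systems \emph{radical} if it lies in
$\rad\otimes\Hom+\Hom\otimes\rad$, where $\rad$ is the radical of the category of
systems. We claim that
\begin{equation}\label{key}
\text{for every $\psi\in\mathcal{E}$, the map $\psi_0$ is a scalar plus a radical element.}
\end{equation}
If $V^\lambda$ is indecomposable, apply the residue map $\End(V^\lambda)\to\Bbbk$ to
the first factor of $\psi_0$. The result is an $S_{B'}$-invariant endomorphism of
$W^\mu$, hence a scalar by Lemma~\ref{lemscalar}. This proves \eqref{key}. The same
argument works if $W^\mu$ is indecomposable.

By Proposition~\ref{propV}, this leaves the case where $a=c=2$ and both partitions
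are hooks. By Lemma~\ref{lemend}\eqref{Ea}, the map $\psi_0$ is then diagonal in the
basis $v_I\otimes v_J$. Its eigenvalues depend only on $|I\cap J|$. If $|I\cap J|$ is
not maximal, choose $\beta\in I\setminus J$ and $\beta'\in J\setminus I$. The vector
$(0\beta)v_I$ involves $v_{(I\setminus\beta)\cup\beta'}$ with a non-zero coefficient.
By Lemma~\ref{lemend}\eqref{Eb}, the eigenvalues for $|I\cap J|$ and $|I\cap J|+1$
coincide. So $\psi_0$ is a scalar, and \eqref{key} is proved.

If $k>l$, then $\psi|_{\Omega'}=\psi_0$ by Lemma~\ref{lemend}\eqref{Ed}. Hence
$\mathcal{E}$ is local by \eqref{key}.

If $k=l$, then Lemma~\ref{lemend} shows that $\mathcal{E}$ acts faithfully on
\[
[A',B',C']\oplus[C',B',A']=(V^\lambda\otimes W^\mu)\oplus(V^\mu\otimes W^\lambda).
\]
The first column of the matrix of $\psi$ is $(\psi_0,\psi_{a-1})$. The second column
is its conjugate by an involution of $X'$ which fixes $B'$ pointwise and exchanges
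$A'$ and $C'$. Therefore those $\psi$ for which $\psi_0$ and $\psi_{a-1}$ are both
radical form a nilpotent ideal $\mathcal{N}$.

For $\lambda\neq\mu$, the systems $V^\lambda$ and $V^\mu$ have no common summand, by
Proposition~\ref{propV}\eqref{Vc}. So $\psi_{a-1}$ is always radical and
$\mathcal{E}/\mathcal{N}\cong\Bbbk$.

For $\lambda=\mu$, let $\sigma\in\mathcal{E}$ be the flip of the two factors of $M$.
It exchanges the two pieces above, and $(\sigma\psi)_0=\psi_{a-1}$. By \eqref{key},
the algebra $\mathcal{E}/\mathcal{N}$ is spanned by $1$ and $\sigma$. Both idempotents
$(1\pm\sigma)/2$ are non-zero, so $\mathcal{E}/\mathcal{N}\cong\Bbbk\times\Bbbk$. \qed

\section{Full transformation semigroups}\label{s4}

\subsection{The semigroup $T_n$ and its simple modules}

Let $T_n\subset PT_n$ consist of all everywhere defined maps, and let $Q\subset P$ be
the $T_n$-submodule of vectors with coordinate sum zero. By \cite{Pu}, see also
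\cite[Section~5.3]{St}, the following is a complete and irredundant list of simple
$T_n$-modules:
\[
\LL^\lambda=\N^\lambda\quad(\lambda\text{ not a column},\ |\lambda|\leq n),\qquad
\LL^{(1^k)}=\textstyle\bigwedge^kQ\quad(0\leq k<n).
\]
For $0\leq k\leq n$, and with $\bigwedge^{-1}Q=0$, we have exact sequences
\begin{equation}\label{ses}
\textstyle 0\to\bigwedge^kQ\to\N^{(1^k)}\to\bigwedge^{k-1}Q\to0.
\end{equation}

\subsection{Kronecker coefficients for $T_n$}

Let $\lambda\vdash k$, $\mu\vdash l$ and $\nu\vdash m$ label simple $T_n$-modules, and
define $a,b,c$ by \eqref{abc}. Denote by $\mathbf{t}^\nu_{\lambda,\mu}$ the composition
multiplicity of $\LL^\nu$ in $\LL^\lambda\otimes\LL^\mu$.

\begin{theorem}\label{thmT1}
\leavevmode
\begin{enumerate}[$($a$)$]
\item\label{Ta} Assume that $\mu$ is not a column. For any $\nu$ of size at most $n$,
put $x^\nu=\mathbf{k}^\nu_{\lambda,\mu}$ if $\lambda$ is not a column, and
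\[
x^\nu=\sum_{\epsilon\vdash l}\mathbf{g}^\epsilon_{(l-b,1^b),\mu}\,
\mathbf{c}^\nu_{(1^a),\epsilon}\qquad\text{if }\lambda=(1^k).
\]
The last sum is read as zero unless $a\geq0$ and $0\leq b<l$. Then
$\mathbf{t}^\nu_{\lambda,\mu}=x^\nu$ if $\nu$ is not a column, and
$\mathbf{t}^{(1^m)}_{\lambda,\mu}=x^{(1^m)}+x^{(1^{m+1})}$.
\item\label{Tb} If $\lambda$ and $\mu$ are columns, then
$\mathbf{t}^\nu_{\lambda,\mu}\in\{0,1\}$. It equals $1$ exactly when $\nu=(1^{k+l})$,
or when
\[
\nu_1\geq2\geq\nu_2,\qquad m+\nu_1-2=k+l,\qquad \nu'_1-\nu'_2\geq|k-l|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a module has class $\sum_\nu x^\nu[\N^\nu]$ in the Grothendieck group. By
\eqref{ses}, its composition multiplicities are obtained from the $x^\nu$ as in
\eqref{Ta}. Together with Proposition~\ref{proprad}, this settles the case where
neither partition is a column.

By \eqref{ses}, we also have
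$[\LL^{(1^k)}]=\sum_{i=0}^k(-1)^{k-i}[\N^{(1^i)}]$. Grouping the pieces according to
$B\cup C$, we get
\[
(\N^{(1^i)}\otimes\N^\mu)(\underline{m})\cong
\mathrm{Ind}_{S_a\times S_l}^{S_m}
\Big(\sgn\otimes\big(\textstyle\bigwedge^{i-a}\Bbbk^l\otimes\Sp^\mu\big)\Big).
\]
The alternating sum of the $\bigwedge^{i-a}\Bbbk^l$ is the $b$-th exterior power of
the standard $(l-1)$-dimensional $S_l$-module. This is $\Sp^{(l-b,1^b)}$ for
$0\leq b<l$ and zero otherwise, which proves \eqref{Ta}.

For two columns, \eqref{MS} is the coefficient of the Schur function $s_\nu$ in
$s_{(1^a)}s_{(b)}s_{(1^c)}$. Hence
$\sum_{k,l}\mathbf{k}^\nu_{(1^k),(1^l)}t^ku^l$ is the hook Schur function
$H_\nu=HS_\nu(tu;t,u)$ of \cite{BR}. For $\LL^{(1^k)}\otimes\LL^{(1^l)}$, we may thus
take $x^\nu$ to be the coefficient of $t^ku^l$ in $H_\nu/((1+t)(1+u))$.

Write $h_d=\sum_{i+j=d}t^iu^j$. We have $H_\nu=0$ if $\nu_2\geq3$. If
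$\nu_1\geq2\geq\nu_2$, the factorization theorem of \cite{BR} says that
\[
HS_\nu(z;t,u)=(z+t)(z+u)\,z^{\nu_1-2}s_{(\nu_1'-1,\nu_2'-1)}(t,u),
\]
and so $H_\nu=(1+t)(1+u)(tu)^{\nu_1+\nu'_2-2}h_{\nu'_1-\nu'_2}$. Finally,
$H_{(1^m)}=h_m+tu\,h_{m-1}$, which gives
$H_{(1^m)}+H_{(1^{m+1})}=(1+t)(1+u)h_m$. Claim~\eqref{Tb} follows.
\end{proof}

\subsection{Indecomposable summands}

Call a partition \emph{thin} if it is a column or has the form $(2,1^{k-2})$. For
thin $\lambda$, we have $\LL^\lambda\cong\Sch_\lambda Q$. To see this for
$\lambda=(2,1^{k-2})$, note that idempotents of rank less than $k$ kill
$\Sch_\lambda Q$, while the image of an idempotent of rank $k$ is
$\sgn\otimes\Sp^{(k-1,1)}\cong\Sp^\lambda$. So $\LL^\lambda$ is a composition factor,
and both modules have dimension $(k-1)\binom nk$.

Put $\hat\lambda=(1^{k+1})$ if $\lambda=(1^k)$, and $\hat\lambda=\lambda$ otherwise.

\begin{theorem}\label{thmT2}
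Let $\lambda$ and $\mu$ be non-empty and $n\geq|\hat\lambda|+|\hat\mu|$.
\begin{enumerate}[$($a$)$]
\item If both are thin, then $\LL^\lambda\otimes\LL^\mu\cong
\bigoplus_\nu(\Sch_\nu Q)^{\oplus\mathbf{c}^\nu_{\lambda,\mu}}$. The $\Sch_\nu Q$ which
occur are indecomposable and pairwise non-isomorphic.
\item Otherwise, $\End_{T_n}(\LL^\lambda\otimes\LL^\mu)$ is $\Bbbk$ for
$\lambda\neq\mu$ and $\Bbbk\times\Bbbk$ for $\lambda=\mu$.
\end{enumerate}
\end{theorem}

The proof uses Loday's construction, see \cite[Section~6.4]{Lo}. Let $U$ and $V$ be
vector spaces of dimension $n$. Consider the graded commutative algebra
$R=(\Bbbk\oplus U)\otimes(\Bbbk\oplus V)$ with $U^2=V^2=0$. Its components are
$R_0=\Bbbk$, $R_1=U\oplus V$ and $R_2=U\otimes V$. A transformation acts on
$R^{\otimes n}$ by multiplying the factors in each fibre. By Schur--Weyl duality,
\begin{equation}\label{SW}
R^{\otimes n}\cong\bigoplus_{\alpha,\beta}
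\N^\alpha\otimes\N^\beta\otimes\Sch_\alpha U\otimes\Sch_\beta V.
\end{equation}
Let $K_r\subset R^{\otimes r}$ be the common kernel of the maps which multiply two of
the factors. For $\rho\vdash r$, put $K_\rho=\Hom_{S_r}(\Sp^\rho,K_r)$. This is a
graded $GL(U)\times GL(V)$-module.

\begin{lemma}\label{lemK}
The module $K_{\hat\lambda}$ is zero in degrees less than $k$. Its component of degree
$k$ embeds into $\Sch_\lambda(U\oplus V)$. If $\lambda$ is not thin, this component
embeds into $\Sch_\lambda U\oplus\Sch_\lambda V$.
\end{lemma}

\begin{proof}
For a column, use $K_{\hat\lambda}\subset\bigwedge^{k+1}R$. Otherwise, let $y\in K_k$
be homogeneous of degree at most $k$ and lie in the $\Sp^\lambda$-isotypic component.
No term of $y$ has two factors $R_0$, because only $R_0\otimes R_0$ multiplies into
$R_0$. So, up to order, the terms have the shapes
\[
R_0R_1^{k-1},\qquad R_0R_1^{k-2}R_2,\qquad R_1^k.
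\]
Only $R_0\otimes R_1$ and $R_1\otimes R_0$ multiply into $R_1$. Hence exchanging the
factor $R_0$ with a factor $R_1$ changes the sign, in the sense of
Lemma~\ref{lemalt}. By that lemma, the part of the first shape is alternating, hence
zero. Likewise, the part of the second shape with $R_2$ in a given position is
alternating in the other positions. So the part of the second shape lies in a sum of
copies of $\mathrm{Ind}_{S_{k-1}}^{S_k}\sgn$, and it is zero unless $\lambda$ is thin.

Suppose that the part of the third shape is zero. Then the products landing in $R_2$
show that exchanging $R_0$ with $R_2$ also changes the sign. So $y$ is alternating,
hence zero. The projection to $R_1^{\otimes k}$ is therefore injective on our
vectors, which gives the first embedding.

If $\lambda$ is not thin, then $y\in R_1^{\otimes k}$. As in Lemma~\ref{lemker}, the
part of $y$ involving both $U$ and $V$ is alternating, hence zero.
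\end{proof}

\subsection{Proof of Theorem~\ref{thmT2}}

By \eqref{ses}, the module $\LL^\lambda\otimes\LL^\mu$ is a quotient of
$\N^{\hat\lambda}\otimes\N^{\hat\mu}$ and a submodule of $\N^\lambda\otimes\N^\mu$. By
our assumption on $n$, the module $\N^{\hat\lambda}\otimes\N^{\hat\mu}$ is generated
by a piece $[A,\varnothing,C]$. This piece is fixed by an idempotent with image
$A\cup C$, and it is killed by merging two points of $A$ or of $C$. Restriction to it
therefore embeds $\Hom_{T_n}(\N^{\hat\lambda}\otimes\N^{\hat\mu},R^{\otimes n})$ into
$K_{\hat\lambda}\otimes K_{\hat\mu}$. From \eqref{SW}, we obtain
\[
\dim\End_{T_n}(\LL^\lambda\otimes\LL^\mu)\leq
[K_{\hat\lambda}\otimes K_{\hat\mu}:\Sch_\lambda U\otimes\Sch_\mu V].
\]
By Lemma~\ref{lemK}, only degree $k$ of $K_{\hat\lambda}$ and degree $l$ of
$K_{\hat\mu}$ contribute.

If both partitions are thin, the right hand side is at most
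$\sum_\nu(\mathbf{c}^\nu_{\lambda,\mu})^2$. Each $\nu$ which occurs has at most
$|\hat\lambda|+|\hat\mu|-2\leq\dim Q$ rows. So this sum is the dimension of
$\End_{GL(Q)}(\Sch_\lambda Q\otimes\Sch_\mu Q)$. These operators commute with $T_n$,
so they are all the $T_n$-endomorphisms. This proves the first claim.

Now assume, by symmetry, that $\mu$ is not thin. The summand $\Sch_\mu V$ in
Lemma~\ref{lemK} contributes at most $1$. If $\lambda$ is thin, the summand
$\Sch_\mu U$ contributes nothing, because $\mu\not\subset\lambda$. If $\lambda$ is not
thin, it contributes at most $\delta_{\lambda,\mu}$. The identity and, for
$\lambda=\mu$, the flip attain these bounds. \qed

\section{Dual symmetric inverse semigroups}\label{s5}

\subsection{Formulae of Kronecker--Littlewood--Richardson type}

We say that a function $f(\lambda,\mu,\nu)$ is \emph{of KLR type} if it is a finite sum
of expressions
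\[
\sum_{\alpha_1,\dots,\alpha_s}
w(|\lambda|,|\mu|,|\nu|,|\alpha_1|,\dots,|\alpha_s|)\cdot\Pi .
\]
Here $\Pi$ is a fixed product of symbols $\mathbf{g}$ and $\mathbf{c}$, in which each
of $\lambda,\mu,\nu$ occurs once and each $\alpha_i$ occurs twice. A symbol with
incompatible sizes is zero. The weight $w$ is any $\mathbb{Q}$-valued function which
vanishes unless all $|\alpha_i|$ are bounded by a fixed polynomial in
$|\lambda|+|\mu|+|\nu|$. Formula~\eqref{MS} is of KLR type.

Let $I_n^*$ and $PI_n^*$ be the semigroups of bijections between quotients and between
subquotients of $\underline{n}$, respectively. By \cite[Subsections~4.4 and~5.4]{MS},
their Kronecker coefficients do not depend on $n\geq k,l,m$. We need the following
special cases of the description given there. For $I_n^*$ and $m=kl$, the coefficient
is the multiplicity of $\Sp^\lambda\otimes\Sp^\mu$ in the restriction of $\Sp^\nu$ to
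$S_k\times S_l$ acting on $\underline{k}\times\underline{l}$. For $PI_n^*$ and
$m=kl+k+l$, the same holds for the action on
$(\underline{k}\times\underline{l})\sqcup\underline{k}\sqcup\underline{l}$.

\begin{theorem}\label{thmD}
Neither the Kronecker coefficients for $I_n^*$ nor those for $PI_n^*$ are of KLR type.
\end{theorem}

\subsection{Proof of Theorem~\ref{thmD}}

For cycle types $\rho\vdash k$, $\sigma\vdash l$ and $\tau\vdash m$, put
\[
\hat f(\rho,\sigma,\tau)=\sum_{\lambda,\mu,\nu}
\chi^\lambda(\rho)\chi^\mu(\sigma)\chi^\nu(\tau)f(\lambda,\mu,\nu).
\]
Let $z_\pi$ be the order of the centralizer of a permutation of cycle type $\pi$. View
$\mathbf{g}$ and $\mathbf{c}$ as trilinear forms on symmetric functions. On the power
sums $(p_\rho,p_\sigma,p_\tau)$, their values are
$z_\tau^2\delta_{\rho,\tau}\delta_{\sigma,\tau}$ and
$z_\tau\delta_{\rho\cup\sigma,\tau}$. Also,
\[
\sum_{\alpha\vdash d}s_\alpha\otimes s_\alpha
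=\sum_{\pi\vdash d}z_\pi^{-1}p_\pi\otimes p_\pi.
\]
If $f$ is of KLR type, this identity rewrites $\hat f$ as a sum over cycle types
$\pi_1,\dots,\pi_s$. Each factor other than $w$ is the product of its value on the odd
parts and its value on the even parts. Fix $k,l,m$ and group the terms by the total
sizes of the odd and of the even parts of each $\pi_i$. Then $\hat f$ becomes a sum of
polynomially many products $f'f''$. Here $f'$ depends only on the odd parts of
$\rho,\sigma,\tau$, and $f''$ only on their even parts.

Now take $l=2$ and $\sigma=(2)$, and let $\rho$ and $\tilde\rho$ run over the
partitions of $k$ into odd parts. Put $\tau=2\tilde\rho$ for $I_n^*$, and
$\tau=2\tilde\rho\cup\rho\cup(2)$ for $PI_n^*$. In both cases, the odd parts of
$\rho,\sigma,\tau$ depend only on $\rho$, and the even parts only on $\tilde\rho$. If
$f$ were of KLR type, the matrix $(\hat f(\rho,\sigma,\tau))_{\rho,\tilde\rho}$ would
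have rank bounded by a polynomial in $k$.

On the other hand, an element of $S_k\times S_2$ of type $(\rho,(2))$ has cycle type
$2\rho$ on $\underline{k}\times\underline{2}$. By orthogonality of characters, the
entries of our matrix are $z_\tau\delta_{\rho,\tilde\rho}$. Its rank is thus the number
of partitions of $k$ into odd parts, which grows faster than any polynomial. \qed

\end{document}
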